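\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\rap}{O(t^{-\infty})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{propA}{Proposition A.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp large-time behavior of finite energy 3D micropolar flows, with or without spin viscosity}
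\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We estimate the distance between a finite energy solution of the 3D micropolar equations and the corresponding linear flow, for arbitrary $L^2$ data and any spin viscosity $\gamma\ge0$. The estimate gives a Wiegner-type theorem and its converse. It also shows that the energy of the microrotation decays one power of $t$ faster than that of the velocity, up to the critical rate $t^{-7/2}$. For $\gamma=0$ this removes a regularity assumption from a recent theorem of Brandolese, Braz e Silva, Busuioc, Iftimie and Perusato, and improves their rates. We show that the new rates are attained and compute the first nonlinear asymptotic profile. When both the spin viscosity and the gyroviscosity vanish, we prove the strong energy inequality, which those authors left open.
\end{abstract}

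\section{Introduction}

This paper concerns the decay of large, rough solutions of the three-dimensional micropolar equations. Our main interest is the case of zero spin viscosity. The solenoidal part of the microrotation is then transported and damped but not smoothed, so one cannot rely on solutions becoming regular for large times.

Eringen's model \cite{Eringen} describes a fluid carrying small rotating particles; see \cite{Luk} for its mathematical theory. The velocity $u$ and the microrotation $w$ solve
\begin{equation}\label{MP}
\left\{
\begin{aligned}
&\partial_t u+u\cdot\nabla u+\nabla p=(\mu+\chi)\Delta u+2\chi\curl w,\qquad x\in\R^3,\ t>0,\\
&\partial_t w+u\cdot\nabla w=\gamma\Delta w+\kappa\nabla\dive w+2\chi\curl u-4\chi w,\\
&\dive u=0.
\end{aligned}
\right.
\end{equation}
Throughout, $\mu,\chi>0$, while the spin viscosity $\gamma$ and the gyroviscosity $\kappa$ are nonnegative. We write $z=(u,w)$, take $z_0=(u_0,w_0)\in L^2_\sigma(\R^3)\times L^2(\R^3)$, and denote by $z_L=(u_L,w_L)$ the solution of the linearized system with the same datum. With $\|\cdot\|$ the $L^2$ norm, the dissipation is
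\[
\D(z)=\mu\|\nabla u\|^2+\gamma\|\nabla w\|^2+\kappa\|\dive w\|^2+\chi\|\curl u-2w\|^2 .
\]
The \emph{strong energy inequality} is the statement that
\begin{equation}\label{SEI}
\|z(t)\|^2+2\int_s^t\D(z)\le\|z(s)\|^2\qquad\text{for $s=0$, a.e.\ $s>0$, and all $t\ge s$.}
\end{equation}

Our starting point is the work of Brandolese, Braz e Silva, Busuioc, Iftimie and Perusato \cite{B5}. They point out that for $\gamma=0$ the existence of weak solutions satisfying \eqref{SEI} is open. They work instead with \emph{restricted Leray solutions}, which are limits of solutions of a mollified system. For these they prove that $\|u_L(t)\|^2=O(t^{-\Gamma})$, with $0\le\Gamma\le5/2$, implies $\|z(t)\|^2=O(t^{-\Gamma})$. They also bound $\|z-z_L\|^2$ by the right-hand side of \eqref{rates} below \cite[Theorem 1.2]{B5}. For $\gamma=0$, this second result requires
\begin{equation}\label{extra}
\int(1+|\xi|)|\widehat z_0(\xi)|\dd\xi<\infty,
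\end{equation}
which forces $z_0$ to be Lipschitz. Under \eqref{extra}, they deduce \cite[Corollary 5.1]{B5}
\begin{equation}\label{oldw}
\|w(t)\|^2=O\bigl(t^{-\min\{1/2+2\Gamma,\ 1+\Gamma,\ 5/2\}}\bigr).
\end{equation}

We call a weak solution \emph{admissible} if it is a restricted Leray solution or satisfies \eqref{SEI}; see Definition~\ref{def:adm}. Admissible solutions exist for every $z_0$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\mu,\chi>0$ and $\gamma,\kappa\ge0$. Let $z$ be an admissible solution of \eqref{MP} with datum $z_0\in L^2_\sigma(\R^3)\times L^2(\R^3)$, and set
\[
\Lambda(t)=1+\int_0^t\|u_L(s)\|^2\dd s .
\]
Then
\begin{equation}\label{main}
\|(u-u_L)(t)\|+t^{1/2}\|(w-w_L)(t)\|\le C\,t^{-5/4}\Lambda(t),\qquad t\ge1,
\end{equation}
where $C$ depends only on the viscosities and on an upper bound for $\|z_0\|$. Moreover, as $t\to+\infty$:
\begin{itemize}
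\item[i)] $\|u(t)\|^2+t\|w(t)\|^2\to0$.
\item[ii)] For $0\le\Gamma\le5/2$, the following four conditions are equivalent:
\begin{align*}
&\text{\rm(a)}\ \ \|u_L(t)\|^2=O(t^{-\Gamma}),
&&\text{\rm(b)}\ \ \|e^{\mu t\Delta}(u_0+\tfrac12\curl w_0)\|^2=O(t^{-\Gamma}),\\
&\text{\rm(c)}\ \ \|u(t)\|^2=O(t^{-\Gamma}),
&&\text{\rm(d)}\ \ \|w(t)\|^2=O(t^{-\Gamma-1}).
\end{align*}
\item[iii)] Under these conditions,
\begin{equation}\label{rates}
\|(u-u_L)(t)\|^2+t\|(w-w_L)(t)\|^2=
\begin{cases}
o(t^{-1/2})&\text{if }\Gamma=0,\\
O(t^{-1/2-2\Gamma})&\text{if }0<\Gamma<1,\\
O(t^{-5/2}\log^2t)&\text{if }\Gamma=1,\\
O(t^{-5/2})&\text{if }1<\Gamma\le5/2.
\end{cases}
\end{equation}
\end{itemize}
\end{theorem}

Thus \eqref{extra} is not needed, the bound for $\|w-w_L\|^2$ gains a factor $t^{-1}$, and the exponent in \eqref{oldw} becomes $1+\Gamma$ in the whole range. The next theorem shows that these rates cannot be improved.

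\begin{theorem}\label{th:sharp}
Let $\mu,\chi>0$ and $\gamma,\kappa\ge0$.
\begin{itemize}
\item[i)] Let $z$ be an admissible solution for which $\Lambda$ is bounded. Then the matrix $M=\int_0^\infty\!\int u\otimes u\dd x\dd t$ is finite. With $\widehat U(\xi,t)=-i\,e^{-\mu t|\xi|^2}\,\PP(\xi)M\xi$, we have
\[
t^{5/4}\|(u-u_L-U)(t)\|+t^{7/4}\|(w-w_L-\tfrac12\curl U)(t)\|\to0\qquad\text{as }t\to+\infty.
\]
\item[ii)] For every $\Gamma>0$ there is a datum $z_0=(u_0,0)$, with $\widehat u_0$ compactly supported, such that $\|u_L(t)\|^2\approx t\|w_L(t)\|^2\approx t^{-\Gamma}$ and every admissible solution with this datum satisfies
\[
\|(u-u_L)(t)\|\approx t^{1/2}\|(w-w_L)(t)\|\approx t^{-5/4}\Lambda(t)\qquad\text{as }t\to+\infty.
\]
\end{itemize}
\end{theorem}

Our last result is specific to $\gamma=0$.

\begin{theorem}\label{th:zero}
Let $\gamma=0$ and $\kappa\ge0$, and let $z$ be a restricted Leray solution of \eqref{MP}.
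\begin{itemize}
\item[i)] For $s=0$, a.e.\ $s>0$, and all $t\ge s$,
\begin{equation}\label{uSEI}
\|u(t)\|^2+2(\mu+\chi)\int_s^t\|\nabla u\|^2\le\|u(s)\|^2+4\chi\int_s^t\langle w,\curl u\rangle .
\end{equation}
If $\kappa=0$, then $z$ satisfies the strong energy inequality \eqref{SEI}.
\item[ii)] We have $u(t)\in H^1(\R^3)$ for all large $t$. Under the conditions of Theorem~\ref{th:main}~ii),
\[
\|\nabla u(t)\|^2=O(t^{-\Gamma-1}),\qquad \|w(t)-\tfrac12\curl u(t)\|^2=O(t^{-\Gamma-3}).
\]
\end{itemize}
\end{theorem}

\begin{remark}
Assertion i) answers the question of \cite{B5} when $\kappa=0$. We do not prove \eqref{SEI} when $\gamma=0<\kappa$. In that case we obtain \eqref{uSEI}, and the energy equality up to an error decaying faster than any power of $s$ (Corollary~\ref{cor:balance}). Theorems~\ref{th:main} and~\ref{th:sharp} hold for all $\kappa\ge0$.
\end{remark}

For the Navier--Stokes equations, algebraic decay goes back to Schonbek \cite{Sch}. The rates in \eqref{rates} are those of Wiegner \cite{Wie}, and the converse of his theorem is due to Skal\'ak \cite{Ska}; see also \cite{BPZ}. A bound in terms of the time integral of a decay profile, similar to \eqref{main}, appears in two dimensions in \cite{BPP}. The profile $U$ is the one found for Navier--Stokes flows in \cite{Car,FM,MS}.

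For micropolar flows with $\gamma>0$, decay estimates were obtained in \cite{BCFZ,GNP,NP}. In that case i) and the implication (c)$\Rightarrow$(d) of Theorem~\ref{th:main} are known, as is the alignment estimate of Theorem~\ref{th:zero}~ii); see \cite{GNP,GMNPZ}. The proofs use eventual smoothness. For $\gamma=0$, the planar problem is treated in \cite{B4}, and a result of Niu and Shang for small smooth 3D data is described in \cite{B5}. The role of $u_0+\frac12\curl w_0$ was identified in \cite{B5}. To our knowledge, the gain for $w-w_L$, the converse implications and Theorem~\ref{th:sharp} are new for $\gamma>0$ as well.

The main new ingredient is a substitute for the enstrophy identity of \cite{B4}, which is not available for the nonlinear 3D system. We show that the truncated enstrophy
\[
F(t)=(2\pi)^{-3}\int\min\{|\xi|^2,1\}\,|\widehat z(\xi,t)|^2\dd\xi
\]
satisfies $F'\le CF^2$ and is integrable in time. This requires no regularity, since $F$ differs from the energy only at low frequencies. It follows that the high frequencies of $z$ decay faster than any power of $t$. The low frequencies are smooth, and we treat them by the monotonicity method of \cite{KHLZ,GMNPZ}. Theorem~\ref{th:zero} uses the quantity $\curl u-\frac{2\chi}{\mu+\chi}\PP w$. Its planar version was introduced by Dong and Zhang \cite{DZ}, and we use it as the effective viscous flux is used for compressible flows \cite{Hoff,Lions2}.

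\subsection*{Notations}
We set $\nu=\mu+\chi$, $\Omega=\curl u$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\dd x$. The Leray projector is $\PP$, with symbol $\PP(\xi)$, and $\dive(b\otimes z)=\sum_j\partial_j(b_jz)$. We write $f_{\le\rho}$ and $f_{>\rho}$ for the sharp Fourier truncations of $f$ to $|\xi|\le\rho$ and $|\xi|>\rho$, and
\[
f^\flat=f_{\le1},\qquad f^\sharp=f_{>1}.
\]
Positive constants $c,C$ depend only on the viscosities, on an upper bound for $\|z_0\|$, and on any parameter shown as a subscript. The symbol $\rap$ denotes a quantity bounded by $C_k(1+t)^{-k}$ for every $k$. Other uses of $O$ and $o$ as $t\to+\infty$, and the two-sided bound $\approx$, may involve constants depending on the solution.

\section{Admissible solutions and their high frequencies}

We write \eqref{MP} as
\begin{equation}\label{abs}
\partial_tz+Az+\Pi\dive(b\otimes z)=0,\qquad z(0)=z_0,
\end{equation}
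with $b=u$ and $\Pi(f,g)=(\PP f,g)$. The symbol of $A$ acts on $(f,g)\in\xi^\perp\times\C^3$ by
\[
A(\xi)(f,g)=\bigl(\nu|\xi|^2f-2\chi\,i\xi\times g,\ \ -2\chi\,i\xi\times f+(4\chi+\gamma|\xi|^2)g+\kappa\,\xi(\xi\cdot g)\bigr).
\]
It is Hermitian, and its quadratic form is the Fourier density of $\D$. Since $2|g|^2\le|i\xi\times f-2g|^2+|\xi|^2|f|^2$, there is $c_0=c_0(\mu,\chi)>0$ such that
\begin{equation}\label{coer}
\D(z)\ge c_0\bigl(\|\nabla u\|^2+\|w\|^2\bigr),\qquad A(\xi)\ge c_0\min\{|\xi|^2,1\}.
\end{equation}

A \emph{weak solution} of \eqref{abs} is a distributional solution that is bounded and weakly continuous from $[0,\infty)$ to $L^2_\sigma\times L^2$ and satisfies $\int_0^\infty\D(z)<\infty$. Let $J_\ep$ be the convolution with $\ep^{-3}\theta(\cdot/\ep)$, where $\theta\in C_0^\infty$ is even, nonnegative and of integral one. A \emph{mollified solution} $z_\ep$ is a weak solution of \eqref{abs} with $b=J_\ep u_\ep$ for which \eqref{SEI} holds with equality for all $0\le s\le t$.

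\begin{definition}\label{def:adm}
A \emph{restricted Leray solution} is a limit in the sense of distributions of mollified solutions $z_{\ep_n}$ with datum $z_0$, where $\ep_n\to0$. An \emph{admissible solution} is a restricted Leray solution, or a weak solution of \eqref{MP} satisfying \eqref{SEI}.
\end{definition}

We use the following facts from \cite[Propositions 2.1 and 2.4, and the proof of the latter]{B5}. Mollified and restricted Leray solutions exist for every $z_0$. A restricted Leray solution is a weak solution of \eqref{MP}, and along a subsequence
\begin{equation}\label{conv}
\begin{gathered}
z_{\ep_n}(t)\rightharpoonup z(t)\ \text{ in $L^2$ for every $t\ge0$},\\
\nabla u_{\ep_n}\rightharpoonup\nabla u\ \text{ in $L^2(\R_+\times\R^3)$},\qquad
u_{\ep_n}\to u\ \text{ in $L^2_{\rm loc}(\R_+\times\R^3)$}.
\end{gathered}
\end{equation}

For a weak solution, $|\widehat{b\otimes z}|\le\|z\|^2$. Hence every truncation $z_{\le\rho}$ is Lipschitz in time with values in $L^2$, and for each $t$ and a.e.\ $\xi$,
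\begin{equation}\label{duh}
(\widehat z-\widehat z_L)(\xi,t)=-\int_0^te^{-(t-s)A(\xi)}\,\Pi(\xi)\sum_ji\xi_j\,\widehat{b_jz}(\xi,s)\dd s .
\end{equation}

\begin{proposition}\label{prop:high}
Let $z$ be an admissible solution or a mollified solution. Then $\|z(t)\|\le\|z_0\|$, $\int_0^\infty\D(z)\le\frac12\|z_0\|^2$, and
\[
\|\nabla z^\flat(t)\|^2\le\frac C{1+t},\qquad \|z^\sharp(t)\|^2+\int_t^\infty\D(z^\sharp)=\rap .
\]
The constants do not depend on $\ep$.
\end{proposition}

\begin{proof}
By \eqref{conv}, weak lower semicontinuity and Fatou's lemma, these bounds pass from mollified solutions to restricted Leray solutions. So we may assume that $z$ solves \eqref{abs}, with $b=u$ or $b=J_\ep u$, and satisfies \eqref{SEI}. In both cases $\dive b=0$ and $|\widehat b|\le|\widehat u|$. The first two bounds follow from \eqref{SEI}. Below, $s$ and $t$ range as in \eqref{SEI}.

\paragraph{Step 1. A filtered energy inequality.}
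Let $m$ be a radial Fourier multiplier with $0\le m\le1$ and $m=1$ for $|\xi|>1$, and let $\psi=1-m^2$. As $z^\flat$ is Lipschitz in time, \eqref{abs} gives
\[
\frac{\rm d}{{\rm d}t}\|\psi^{1/2}z\|^2+2\D(\psi^{1/2}z)=2\langle z,b\cdot\nabla\psi z\rangle=2\langle m^2z,b\cdot\nabla\psi z\rangle .
\]
The last equality holds because $\langle\psi z,b\cdot\nabla\psi z\rangle=0$. We integrate this identity and subtract it from \eqref{SEI}. Since $\D(z)=\D(mz)+\D(\psi^{1/2}z)$, we get
\begin{equation}\label{filter}
\|mz(t)\|^2+2\int_s^t\D(mz)\le\|mz(s)\|^2+2\int_s^t|\langle m^2z,b\cdot\nabla\psi z\rangle| .
\end{equation}

\paragraph{Step 2. The truncated enstrophy.}
Take $m=\min\{|\xi|,1\}$, so that $F=\|mz\|^2=\|\nabla z^\flat\|^2+\|z^\sharp\|^2$. Since $|\xi|^{-2}$ is integrable on the unit ball, the Cauchy--Schwarz inequality gives
\begin{equation}\label{bern}
\|\widehat{b^\flat}\|_{L^1}+\|\widehat{\nabla z^\flat}\|_{L^1}\le CF^{1/2}.
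\end{equation}
Therefore
\[
\|b\cdot\nabla\psi z\|\le\|b^\flat\|_{L^\infty}\|\nabla\psi z\|+\|b^\sharp\|\,\|\nabla\psi z\|_{L^\infty}\le CF .
\]
By \eqref{coer}, $\D(mz)\ge c_0\|m^2z\|^2$. So \eqref{filter} and Young's inequality yield
\[
F(t)\le F(s)+C\int_s^tF^2 .
\]
Also by \eqref{coer}, $c_0F\le\D(z)$, whence $\int_0^\infty F\le C$. Gronwall's lemma now gives $F(t)\le CF(s)$ for a.e.\ $s<t$. Integrating over $s\in(0,t)$ and using $F\le\|z_0\|^2$, we obtain
\begin{equation}\label{Fdec}
F(t)\le C(1+t)^{-1}.
\end{equation}

\paragraph{Step 3. Rapid decay.}
For $0<\rho\le1$, take $m={\bf 1}_{|\xi|>\rho}$ and set $E_\rho=\|z_{>\rho}\|^2$. The product $b_{\le\rho/2}\cdot\nabla z_{\le\rho/2}$ has its spectrum in $|\xi|\le\rho$, so it is orthogonal to $z_{>\rho}$. By \eqref{bern},
\begin{align*}
|\langle z_{>\rho},b\cdot\nabla z_{\le\rho}\rangle|
&\le\|z_{>\rho}\|\,\bigl\|b_{>\rho/2}\cdot\nabla z_{\le\rho}+b_{\le\rho/2}\cdot\nabla(z_{\le\rho}-z_{\le\rho/2})\bigr\|\\
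&\le CE_\rho^{1/2}F^{1/2}E_{\rho/2}^{1/2}.
\end{align*}
As $\D(z_{>\rho})\ge aE_\rho$ with $a=c_0\rho^2$, inequality \eqref{filter} becomes
\begin{equation}\label{shell}
E_\rho(t)+\int_s^t\D(z_{>\rho})\le E_\rho(s)+\int_s^tf,\qquad f=C_\rho FE_{\rho/2}.
\end{equation}
Hence $\phi(t)=E_\rho(t)+a\int_0^tE_\rho-\int_0^tf$ satisfies $\phi(t)\le\phi(s)$ for $s=0$ and for a.e.\ $s<t$. Solving this Volterra equation for $E_\rho$, we find
\begin{align*}
E_\rho(t)&=\phi(t)-a\int_0^te^{-a(t-s)}\phi(s)\dd s+\int_0^te^{-a(t-s)}f(s)\dd s\\
&\le e^{-at}\|z_0\|^2+C_\rho\int_0^te^{-a(t-s)}\frac{E_{\rho/2}(s)}{1+s}\dd s,
\end{align*}
where we used \eqref{Fdec}. By induction on $k$, it follows that $E_\rho(t)\le C_{k,\rho}(1+t)^{-k}$ for all $k\ge0$ and all $\rho\in(0,1]$. The bound on $\int_t^\infty\D(z^\sharp)$ then follows from \eqref{shell} with $\rho=1$.
\end{proof}

\section{The linear part}

We only need the slow mode of $A(\xi)$ for $|\xi|\le1$. Explicit formulas for the whole semigroup are given in \cite[Section 3]{B5}.

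\begin{lemma}\label{lem:symbol}
There are continuous radial functions $\lambda\ge0$ and $\beta>0$ on $\{|\xi|\le1\}$, with
\[
c_0|\xi|^2\le\lambda\le\nu|\xi|^2,\qquad\lambda=\mu|\xi|^2+O(|\xi|^4),\qquad\beta=\tfrac12+O(|\xi|^2),
\]
such that, for $0<|\xi|\le1$, $t\ge0$ and $(f,g)\in\xi^\perp\times\C^3$,
\[
\bigl|e^{-tA(\xi)}(f,g)-e^{-t\lambda}(a,\beta\,i\xi\times a)\bigr|\le e^{-4\chi t}|(f,g)|,
\qquad\text{where }a=\frac{f+\beta\,i\xi\times g}{1+\beta^2|\xi|^2}.
\]
\end{lemma}

\begin{proof}
Let $r=|\xi|$. The vector $(0,\xi)$ is an eigenvector of $A(\xi)$, with eigenvalue $4\chi+(\gamma+\kappa)r^2$. On $\xi^\perp$ the Hermitian map $i\xi\times$ has eigenvalues $\pm r$. Thus $\xi^\perp\times\xi^\perp$ splits into two invariant planes, on which $A(\xi)$ has the matrices
\[
\begin{pmatrix}\nu r^2&\mp2\chi r\\ \mp2\chi r&4\chi+\gamma r^2\end{pmatrix}.
\]
These have the same eigenvalues $\lambda<\lambda_+$, which satisfy
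\[
c_0r^2\le\lambda\le\nu r^2,\qquad\lambda<4\chi+\gamma r^2<\lambda_+ .
\]
From $\lambda+\lambda_+=4\chi+O(r^2)$ and $\lambda\lambda_+=4\chi\mu r^2+\nu\gamma r^4$ we get the expansion of $\lambda$.

The second row shows that the eigenspace of $\lambda$ is $\{(a,\beta\,i\xi\times a):a\in\xi^\perp\}$, with $\beta=2\chi/(4\chi+\gamma r^2-\lambda)$. Since $(i\xi\times)^2=r^2$ on $\xi^\perp$, the vector $a$ of the statement gives the orthogonal projection of $(f,g)$ onto this eigenspace. On the orthogonal complement, $A(\xi)\ge4\chi$.
\end{proof}

In particular, if $|\xi|\le1$ and $(f_t,g_t)=e^{-tA(\xi)}(f,g)$, then
\begin{equation}\label{kernel}
|f_t|\le e^{-c_0t|\xi|^2}|(f,g)|,\qquad
|g_t|\le C\bigl(|\xi|e^{-c_0t|\xi|^2}+e^{-4\chi t}\bigr)|(f,g)| .
\end{equation}
By \eqref{coer} and the linear energy equality, we also have
\begin{equation}\label{linbasic}
\|z_L(t)\|\le\|z_0\|,\qquad\|z_L^\sharp(t)\|\le e^{-c_0t}\|z_0\|,\qquad\int_0^\infty\|w_L\|^2\le C .
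\end{equation}
The first inequality in the next lemma is a quantitative form of the bound on $w_L$ in \cite[Proposition A.2]{B5}.

\begin{lemma}\label{lem:lin}
We have $\|u_L(t)\|\to0$ as $t\to+\infty$. For $t\ge1$,
\[
\|w_L(t)\|^2\le\frac Ct\|u_L(t/2)\|^2+Ce^{-ct},\qquad
\|u_L(t)\|^2\le C\int_t^\infty\|w_L\|^2+Ce^{-ct}.
\]
Conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{th:main} are equivalent.
\end{lemma}

\begin{proof}
Let $a_0(\xi)$ be the vector $a$ associated with $\widehat z_0(\xi)$ in Lemma~\ref{lem:symbol}, and set
\[
\Phi(t)=(2\pi)^{-3}\int_{|\xi|\le1}e^{-2t\lambda}|a_0|^2\dd\xi .
\]
Note that $\beta^2|\xi|^2$ is comparable to $\lambda$. Hence, up to errors bounded by $Ce^{-ct}$, the norm $\|u_L(t)\|$ equals $\Phi(t)^{1/2}$, and $\|w_L(t)\|$ is comparable to $|\Phi'(t)|^{1/2}$. The function $\Phi$ is convex and decreases to $0$. So $|\Phi'(t)|\le\frac2t\Phi(t/2)$ and $\Phi(t)=\int_t^\infty|\Phi'|$, which proves the first three claims.

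Let $v_0=u_0+\frac12\curl w_0$. For $|\xi|\le1$ we have $(1+\beta^2|\xi|^2)a_0=\widehat v_0+O(|\xi|^3|\widehat w_0|)$. Since $\lambda$ is comparable to $|\xi|^2$, it follows that for $t\ge1$
\[
\Phi(t)\le C\|e^{ct\Delta}v_0\|^2+Ct^{-3},\qquad\|e^{\mu t\Delta}v_0\|^2\le C\Phi(ct)+Ct^{-3}.
\]
This gives the equivalence, because $\Gamma\le3$.
\end{proof}

\section{Proof of the main result}

In this section $z$ is an admissible solution. We set
\[
N_k(t)=\|\nabla^kz^\flat(t)\|,\qquad I(t)=\int_0^t\|z\|^2,\qquad\eta(t)=\int_{t/32}^t\|z\|^2 .
\]

\begin{lemma}\label{lem:low}
For $0\le k\le3$ and $t>0$,
\begin{gather}
\|\nabla^k(u\otimes z)^\flat\|\le CN_0^{1/2}N_1^{1/2}N_{k+1}+\rap,\label{prod}\\
N_k(t)^2\le Ct^{-k-1}\int_{t/16}^t\|z\|^2+\rap.\label{Nk}
\end{gather}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:high},
\begin{equation}\label{rem}
\|(u\otimes z-u^\flat\otimes z^\flat)^\flat\|\le C\|u\otimes z-u^\flat\otimes z^\flat\|_{L^1}\le C\|z^\sharp\|=\rap .
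\end{equation}
Define $y$ by $\widehat y=|\widehat{z^\flat}|$. The inequality $|\xi|^k\le C(|\xi-\xi'|^k+|\xi'|^k)$, Plancherel's theorem and the Sobolev embeddings give
\[
\|\nabla^k(u^\flat\otimes z^\flat)\|\le C\|y\,(-\Delta)^{k/2}y\|\le C\|y\|_{L^3}\|(-\Delta)^{k/2}y\|_{L^6}\le CN_0^{1/2}N_1^{1/2}N_{k+1}.
\]
This proves \eqref{prod}.

From \eqref{abs} and \eqref{coer},
\[
\frac12\frac{\rm d}{{\rm d}t}N_k^2+c_0N_{k+1}^2\le\|\nabla^k(u\otimes z)^\flat\|\,N_{k+1}.
\]
By Proposition~\ref{prop:high}, $N_0N_1\le C(1+t)^{-1/2}$. So there is $T_0\le C$ such that
\begin{equation}\label{mono}
\frac{\rm d}{{\rm d}t}N_k^2+c_0N_{k+1}^2\le\rap\qquad\text{for a.e.\ }t\ge T_0,\quad0\le k\le3 .
\end{equation}
Let $t\ge2T_0$. Integrating \eqref{mono} from $s$ to $t$, and then in $s\in(t/2,t)$, we get
\[
\frac t2N_k(t)^2\le\int_{t/2}^tN_k^2+\rap .
\]
For $k\ge1$, the last integral is at most $c_0^{-1}N_{k-1}(t/2)^2+\rap$, by \eqref{mono} at order $k-1$. Iterating gives \eqref{Nk} for $t\ge16T_0$. For smaller $t$, \eqref{Nk} holds because $N_k\le\|z_0\|$.
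\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The proof has three steps.

\paragraph{Step 1. The Duhamel integral.}
Let $t\ge1$, and write
\[
z-z_L=(u',w')+(u'',w'').
\]
Here $(u',w')$ is the contribution of $|\xi|\le1$ and $s\in(0,t/2)$ to \eqref{duh}. By \eqref{kernel} and $|\widehat{u\otimes z}|\le\|z\|^2$,
\begin{equation}\label{early}
|\widehat{u'}(\xi,t)|+t^{1/2}|\widehat{w'}(\xi,t)|\le C|\xi|e^{-ct|\xi|^2}I(t).
\end{equation}
The $L^2$ norm of the right-hand side is $Ct^{-5/4}I(t)$.

The remainder $(u'',w'')$ consists of $(z-z_L)^\sharp$, whose norm is $\rap$ by Proposition~\ref{prop:high} and \eqref{linbasic}, and of the contribution of $|\xi|\le1$ and $s\in(t/2,t)$. For such $s$, \eqref{Nk} gives $N_k(s)^2\le Ct^{-k-1}\eta(t)+\rap$. Hence, by \eqref{prod},
\[
\|(u\otimes z)^\flat(s)\|+t^{1/2}\|\nabla(u\otimes z)^\flat(s)\|\le Ct^{-7/4}\eta(t)+\rap .
\]
Using \eqref{kernel} and $|\xi|e^{-c_0\tau|\xi|^2}+e^{-4\chi\tau}\le C\tau^{-1/2}$, we obtain
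\begin{equation}\label{late}
\begin{aligned}
\|u''\|+t^{1/2}\|w''\|
&\le C\int_{t/2}^t\frac{\|(u\otimes z)^\flat\|+t^{1/2}\|\nabla(u\otimes z)^\flat\|}{(t-s)^{1/2}}\dd s+\rap\\
&\le Ct^{-5/4}\eta(t)+\rap .
\end{aligned}
\end{equation}
Since $\eta\le I$, it follows that
\begin{equation}\label{mainI}
\|u-u_L\|+t^{1/2}\|w-w_L\|\le Ct^{-5/4}(1+I(t)),\qquad t\ge1 .
\end{equation}

\paragraph{Step 2. Comparison of $I$ and $\Lambda$.}
For $t\ge1$ we have $1+I(t)\le Ct$, so \eqref{mainI} implies
\[
\|(z-z_L)(t)\|^2\le Ct^{-3/2}(1+I(t)).
\]
Thus $I'\le2\|z_L\|^2+Ct^{-3/2}(1+I)$. As $t^{-3/2}$ is integrable on $(1,\infty)$, Gronwall's lemma and \eqref{linbasic} give $1+I\le C\Lambda$. Together with \eqref{mainI}, this proves \eqref{main}.

Conversely, integrating $\|u_L\|^2\le2\|u\|^2+Ct^{-3/2}(1+I)$ gives $\Lambda\le C(1+I)$. Since $\int_0^\infty\|w\|^2\le C$ by \eqref{coer}, we conclude that
\begin{equation}\label{compare}
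c\Lambda(t)\le1+\int_0^t\|u\|^2\le1+I(t)\le C\Lambda(t).
\end{equation}

\paragraph{Step 3. Decay rates.}
By Lemma~\ref{lem:lin}, $\|u_L\|^2+t\|w_L\|^2\to0$, and so $\Lambda(t)=o(t)$. Then \eqref{main} gives i) and the case $\Gamma=0$ of ii) and iii).

Let $\Gamma>0$. If (a) or (c) holds, then the definition of $\Lambda$, or \eqref{compare}, shows that $\Lambda(t)$ is $O(t^{1-\Gamma})$, $O(\log t)$ or $O(1)$, according as $\Gamma<1$, $\Gamma=1$ or $\Gamma>1$. So \eqref{main} gives \eqref{rates}. The right-hand side of \eqref{rates} is $O(t^{-\Gamma})$, hence (a) and (c) are equivalent. By Lemma~\ref{lem:lin} and \eqref{rates}, they are equivalent to (b) and imply (d).

Finally, assume (d), and suppose that $\|u_L\|^2=O(t^{-\vartheta})$ for some $\vartheta\ge0$ with $\vartheta\ne1$. By \eqref{main},
\[
\|w_L\|^2=O\bigl(t^{-\Gamma-1}+t^{-3/2-2\min\{\vartheta,1\}}\bigr).
\]
Lemma~\ref{lem:lin} then gives $\|u_L\|^2=O(t^{-\vartheta'})$ with $\vartheta'=\min\{\Gamma,\frac12+2\min\{\vartheta,1\}\}$. We start from $\vartheta=0$ and stop when $\Gamma$ is reached. The successive exponents are the minimum of $\Gamma$ with $\frac12$, $\frac32$ and $\frac52$, so (a) holds after at most three steps.
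\end{proof}

\section{Asymptotic profile and optimality}

We prove Theorem~\ref{th:sharp} by examining the frequencies $\xi=\zeta/\sqrt t$. For an admissible solution, define
\[
B_t(\zeta)=\int_0^te^{-\mu(1-s/t)|\zeta|^2}\,\widehat{u\otimes u}\bigl(\zeta/\sqrt t,s\bigr)\dd s,
\qquad V_t(\zeta)=-i\,\PP(\zeta)B_t(\zeta)\zeta .
\]

\begin{lemma}\label{lem:scale}
Let $K>0$ and $t\ge\max\{1,K^2\}$. For a.e.\ $|\zeta|\le K$,
\[
\bigl|t^{1/2}(\widehat u-\widehat u_L)(\zeta/\sqrt t,t)-V_t(\zeta)\bigr|
+\bigl|t(\widehat w-\widehat w_L)(\zeta/\sqrt t,t)-\tfrac i2\zeta\times V_t(\zeta)\bigr|\le C_K\frac{\Lambda(t)}{t^{1/2}}.
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:symbol} to the integrand in \eqref{duh}, with
\[
\xi=\zeta/\sqrt t,\qquad f=-i\,\PP(\xi)\,\widehat{u\otimes u}\,\xi,\qquad g=-i\sum_j\xi_j\widehat{u_jw}.
\]
Then $|(f,g)|\le C_Kt^{-1/2}\|z(s)\|^2$, and
\[
|a-f|\le\frac{C_K}t\|z(s)\|^2,\qquad|\beta-\tfrac12|+\bigl|e^{-(t-s)\lambda}-e^{-\mu(t-s)|\xi|^2}\bigr|\le\frac{C_K}t .
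\]
We replace $a$, $\beta$, $\lambda$ by $f$, $\frac12$, $\mu|\xi|^2$. After integration in $s$, this produces an error at most $C_Kt^{-1}I(t)$ in the first component and $C_Kt^{-3/2}I(t)$ in the second.

By \eqref{Nk}, \eqref{compare} and Proposition~\ref{prop:high}, we have $\|z(s)\|^2\le C\Lambda(t)/t$ for $t/2\le s\le t$. So the remainder in Lemma~\ref{lem:symbol} contributes at most
\[
C_Kt^{-1/2}\int_0^te^{-4\chi(t-s)}\|z(s)\|^2\dd s\le C_Kt^{-3/2}\Lambda(t).
\]
Since $I\le C\Lambda$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
We repeatedly use that $\|h\|=(2\pi)^{-3/2}t^{-3/4}\|\widehat h(\cdot/\sqrt t)\|$.

\paragraph{Step 1. The profile.}
If $\Lambda$ is bounded, so is $I$, by \eqref{compare}. Hence $M$ is finite and $\eta(t)\to0$. By dominated convergence, $B_t(\zeta)\to e^{-\mu|\zeta|^2}M$ pointwise and boundedly. By Lemma~\ref{lem:scale}, the contribution of $|\xi|\le K/\sqrt t$ to the expression in i) tends to $0$ for each $K$. By \eqref{early}, \eqref{late} and the formula for $U$, the contribution of $|\xi|>K/\sqrt t$ is at most
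\[
CI(\infty)\bigl\||\zeta|e^{-c|\zeta|^2}\bigr\|_{L^2(|\zeta|>K)}+C\eta(t)+\rap .
\]
Letting $t\to+\infty$ and then $K\to+\infty$ proves i).

For later use, note that
\begin{equation}\label{Uscale}
\|U(t)\|=t^{-5/4}\|U(1)\|,\qquad\|\curl U(t)\|=t^{-7/4}\|\nabla U(1)\|.
\end{equation}
These norms vanish if and only if every $\xi\ne0$ is an eigenvector of $M$, that is, if and only if $M$ is a scalar matrix.

\paragraph{Step 2. The data.}
For $\Gamma>0$ and $\ell\ge1$, let $w_0=0$ and
\[
\widehat u_0(\xi)=\ell^\Gamma\,h(\xi)\,{\bf 1}_{|\xi|\le1/\ell},\qquad h(\xi)=i|\xi|^{\Gamma-5/2}(\xi_2,-\xi_1,0).
\]
The field $u_0$ is real and divergence free, and its $L^2$ norm is finite and independent of $\ell$. By Lemma~\ref{lem:symbol},
\begin{equation}\label{exlin}
(\widehat u_L,\widehat w_L)=\frac{e^{-t\lambda}}{1+\beta^2|\xi|^2}\,(\widehat u_0,\beta\,i\xi\times\widehat u_0)+O(e^{-4\chi t}|\widehat u_0|).
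\end{equation}
Hence $\|u_L\|^2\approx t\|w_L\|^2\approx t^{-\Gamma}$. The upper bounds in ii) are given by \eqref{main}, so it remains to prove the lower bounds.

\paragraph{Step 3. The case $\Gamma>1$.}
Here $\Lambda_\infty=\lim_{t\to\infty}\Lambda(t)$ is finite. The constants $c,C$ in this step depend on $\Gamma$ but not on $\ell$. By \eqref{exlin}, $\|u_L(t)\|\ge c$ for $C\le t\le\ell^2$. So $\Lambda_\infty\to+\infty$ as $\ell\to+\infty$.

From \eqref{main} and $\Lambda(t)\le\min\{Ct,\Lambda_\infty\}$ for $t\ge1$, we get
\[
\int_0^\infty\|u-u_L\|^2\le C+C\int_1^\infty t^{-5/2}\min\{t,\Lambda_\infty\}^2\dd t\le C\Lambda_\infty^{1/2}.
\]
By \eqref{exlin}, the third component of $u_L$ has norm at most $Ce^{-4\chi t}$. Therefore $M_{33}\le C\Lambda_\infty^{1/2}$, whereas $\operatorname{tr}M\ge c\Lambda_\infty-1$ by \eqref{compare}. For $\ell$ large, $M$ is thus not scalar, whichever admissible solution is chosen. The lower bounds follow from i) and \eqref{Uscale}.

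\paragraph{Step 4. The case $0<\Gamma\le1$.}
Take $\ell=1$ and define $Y$ by $\widehat Y(\xi,s)=e^{-\mu s|\xi|^2}h(\xi)$. Then $Y(x,s)=s^{-\Gamma/2-3/4}Y(x/\sqrt s,1)$. By \eqref{exlin}, rescaling and dominated convergence, $\|(u_L-Y)(s)\|=o(s^{-\Gamma/2})$. By \eqref{rates}, the same estimate holds for $u-Y$. Consequently, uniformly in $\xi$,
\[
\widehat{u\otimes u}(\xi,s)=s^{-\Gamma}\bigl(Q(\sqrt s\,\xi)+o(1)\bigr)\qquad\text{as }s\to+\infty,
\]
where $Q$ is the Fourier transform of $Y(1)\otimes Y(1)\in L^1$. The function $Q$ is continuous. The matrix $Q(0)$ has positive trace and $Q_{33}(0)=0$, so it is not scalar.

Set $\Sigma(t)=\int_1^ts^{-\Gamma}\dd s$. Then $\Sigma(t)\approx\Lambda(t)$ and $\Sigma(t)\to+\infty$. It follows that
\[
\omega(K):=\limsup_{t\to+\infty}\ \sup_{|\zeta|\le K}\Bigl|\frac{B_t(\zeta)}{\Sigma(t)}-Q(0)\Bigr|\longrightarrow0\qquad\text{as }K\to0 .
\]
The function $\PP(\zeta)Q(0)\zeta$ is homogeneous of degree one and not identically zero. So, for $j=0,1$, there is $c_j>0$ such that
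\[
\liminf_{t\to+\infty}\frac{\||\zeta|^jV_t\|_{L^2(|\zeta|\le K)}}{\Sigma(t)}\ge\bigl(c_j-C\omega(K)\bigr)K^{5/2+j}.
\]
Fix $K$ so small that the right-hand side is positive for $j=0,1$. Since $|\zeta\times V_t|=|\zeta||V_t|$, Lemma~\ref{lem:scale} gives both lower bounds.
\end{proof}

\section{The case of zero spin viscosity}

In this section $\gamma=0$, and we prove Theorem~\ref{th:zero}. We set
\[
G=\Omega-\frac{2\chi}\nu\,\PP w .
\]
This combination is more regular than either of its two terms.

\begin{lemma}\label{lem:G}
There is $T_1\le C$ such that every mollified solution satisfies
\[
\int_s^{s+1}\|G\|_{H^{1/4}}\le C\quad(s\ge0),\qquad\|G(t)\|_{H^{1/4}}\le C\quad(t\ge T_1).
\]
The constants do not depend on $\ep$.
\end{lemma}

\begin{proof}
Apply $\curl$ to the equation of $u$ and $\PP$ to the equation of $w$. The term with $\kappa$ disappears, and $\curl\curl w=-\Delta\PP w$. With $b=J_\ep u$, we obtain
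\[
\partial_tG-\nu\Delta G=-\curl(b\cdot\nabla u)+\frac{2\chi}\nu\,\PP\dive(b\otimes w)-\frac{4\chi^2}\nu(\Omega-2\PP w).
\]
Let $X=\|\nabla u\|+\|w\|$. By Proposition~\ref{prop:high} and \eqref{coer}, $\int_0^\infty X^2\le C$. Since $L^{3/2}\subset H^{-1/2}$, the right-hand side of the equation for $G$ is bounded in $H^{-3/2}$ by $C(1+\|b\|_{L^6})X$. Hence, for $\sigma\in\{0,\frac14\}$ and $s<t\le s+1$,
\begin{equation}\label{Gduh}
\|G(t)\|_{H^\sigma}\le\|e^{\nu(t-s)\Delta}G(s)\|_{H^\sigma}+C\int_s^t(t-\tau)^{-\frac34-\frac\sigma2}(1+\|b\|_{L^6})X\dd\tau .
\end{equation}
Take $\sigma=\frac14$. The first term is at most $C(t-s)^{-5/8}$, because $\|G(s)\|_{H^{-1}}\le C$. The kernel $(t-\tau)^{-7/8}$ is integrable, and $\|b\|_{L^6}\le CX$. Integrating in $t$ proves the first bound.

Now let $s$ be a time at which $\|\nabla u(s)\|\le1$. Since $X\le\|G\|+C$, inequality \eqref{Gduh} with $\sigma=0$ gives a constant $K\le C$ such that
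\[
X(t)\le\Psi(t):=K+K\int_s^t(t-\tau)^{-3/4}(1+\|b\|_{L^6})X\dd\tau,\qquad s<t\le s+1 .
\]
For fixed $\ep$, the norm $\|b\|_{L^6}$ is bounded in time. Young's convolution inequality then shows successively that $X$ belongs to $L^3$, $L^6$ and $L^\infty$ on $(s,s+1)$. So $\Psi$ is continuous, and $\Psi(s)=K$.

We now use $\|b\|_{L^6}\le CX$. As long as $\Psi\le2K$, we have $\Psi(t)\le K+C(t-s)^{1/4}$. By continuity, $X\le2K$ on $(s,s+\delta]$, for some $\delta\in(0,1]$ depending only on the viscosities and on the bound for $\|z_0\|$. Then \eqref{Gduh} with $\sigma=\frac14$ gives
\[
\|G(t)\|_{H^{1/4}}\le C\qquad\text{for }s+\delta/2\le t\le s+\delta .
\]
Finally, Proposition~\ref{prop:high} gives $\int_{t-1}^t\|\nabla u\|^2\le C/t$ for $t\ge2$. So there is $T_1\le C$ such that, for every $t\ge T_1$, the interval $[t-\delta,t-\delta/2]$ contains a time $s$ with $\|\nabla u(s)\|\le1$.
\end{proof}

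\begin{proof}[Proof of Theorem~\ref{th:zero}]
Let $z_n=(u_n,w_n)$ be mollified solutions converging to $z$ as in \eqref{conv}. We denote by $b_n$, $\Omega_n$, $G_n$ the associated quantities. After extracting a subsequence, $u_n(s)\to u(s)$ in $L^2_{\rm loc}$ for $s=0$ and for a.e.\ $s>0$. Fix such an $s$, and fix $t\ge s$.

\paragraph{Step 1. A localized energy equality.}
Let $\varphi_R=\varphi(\cdot/R)$, where $\varphi\in C_0^\infty$, $0\le\varphi\le1$ and $\varphi=1$ near the origin. In Steps 1 and 2, $O(1/R)$ is uniform in $n$.

All the terms in the equation of $u_n$ belong to $L^2(0,t;H^{-1})$, so we can test this equation with $\varphi_Ru_n$. We get
\[
\int\varphi_R|u_n(t)|^2+2\int_s^t\!\!\int\varphi_R\bigl(\nu|\nabla u_n|^2-2\chi\,w_n\cdot\Omega_n\bigr)=\int\varphi_R|u_n(s)|^2+O(1/R).
\]
Indeed, the pressure $p_n=(-\Delta)^{-1}\dive\dive(b_n\otimes u_n)$ satisfies $\|p_n\|_{L^{3/2}}\le C\|u_n\|_{L^3}^2$. Hence the terms containing $\nabla\varphi_R$ are bounded by
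\[
\frac CR\int_0^t\bigl(\|u_n\|_{L^3}^3+\|u_n\|\|\nabla u_n\|+\|u_n\|\|w_n\|\bigr)=O(1/R).
\]
We have $|\nabla u_n|^2-|\Omega_n|^2=\dive(u_n\cdot\nabla u_n)$, and $w_n-\PP w_n$ is orthogonal to $\curl(\varphi_Ru_n)$. So, at the cost of another $O(1/R)$, we may replace $|\nabla u_n|^2$ by $|\Omega_n|^2$ and $w_n$ by $\PP w_n$. Moreover,
\begin{equation}\label{square}
\nu|\Omega|^2-2\chi\,\PP w\cdot\Omega=\nu|G|^2+2\chi\,\PP w\cdot G .
\end{equation}
Therefore
\begin{equation}\label{local}
\int\varphi_R|u_n(t)|^2+2\int_s^t\!\!\int\varphi_R\bigl(\nu|G_n|^2+2\chi\,\PP w_n\cdot G_n\bigr)=\int\varphi_R|u_n(s)|^2+O(1/R).
\end{equation}

\paragraph{Step 2. Passing to the limit.}
The sequence $\PP w_n$ is bounded in $L^\infty(0,t;L^2)$, and $\partial_t\PP w_n$ is bounded in $L^\infty(0,t;H^{-3})$. By interpolation, $\PP w_n$ is equicontinuous with values in $H^{-1/4}$. By \eqref{conv} and Rellich's theorem,
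\[
\varphi_R\PP w_n\to\varphi_R\PP w\qquad\text{in }C([0,t];H^{-1/4}).
\]
On the other hand, $G_n$ is bounded in $L^1(0,t;H^{1/4})$ by Lemma~\ref{lem:G}, and $G_n\rightharpoonup G$ in $L^2((0,t)\times\R^3)$. Hence
\[
\int_s^t\!\!\int\varphi_R\,\PP w_n\cdot G_n\longrightarrow\int_s^t\!\!\int\varphi_R\,\PP w\cdot G .
\]
The other two terms on the left of \eqref{local} are weakly lower semicontinuous. Letting $n\to\infty$ and then $R\to\infty$, we obtain
\[
\|u(t)\|^2+2\int_s^t\bigl(\nu\|G\|^2+2\chi\langle\PP w,G\rangle\bigr)\le\|u(s)\|^2 .
\]
By \eqref{square}, this is \eqref{uSEI}.

If $\kappa=0$, then $w$ solves a transport equation. Proposition A.1 in the Appendix gives
\[
\|w(t)\|^2+8\chi\int_s^t\|w\|^2=\|w(s)\|^2+4\chi\int_s^t\langle w,\Omega\rangle .
\]
Adding this to \eqref{uSEI} yields \eqref{SEI}, and i) is proved.

\paragraph{Step 3. The gradient of the velocity.}
By Lemma~\ref{lem:G} and \eqref{conv}, $\|G(t)\|_{H^{1/4}}\le C$ for every $t\ge T_1$. In particular $u(t)\in H^1$ for such $t$. By interpolation and Proposition~\ref{prop:high},
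\[
\|G^\sharp\|\le\|G^\sharp\|_{H^{-1}}^{1/5}\|G\|_{H^{1/4}}^{4/5}\le C\|z^\sharp\|^{1/5}=\rap .
\]
Hence $\|\nabla u^\sharp\|+\|w^\sharp\|=\rap$ for $t\ge T_1$, and it remains to estimate the low frequencies. Under the conditions of Theorem~\ref{th:main}~ii), inequality \eqref{Nk} gives $N_k^2=O(t^{-\Gamma-k})$ for $k\le3$. The case $k=1$ proves the bound on $\nabla u$.

\paragraph{Step 4. Alignment.}
An energy estimate on the equation of $w^\flat$, together with \eqref{prod} and $N_4\le N_3$, gives
\[
\frac{\rm d}{{\rm d}t}\|\nabla^2w^\flat\|^2+4\chi\|\nabla^2w^\flat\|^2\le CN_3^2+\rap .
\]
Thus $\|\nabla^2w^\flat\|^2=O(t^{-\Gamma-3})$. Now $\mathcal E=w-\frac12\Omega$ satisfies
\[
\partial_t\mathcal E+4\chi\mathcal E=\kappa\nabla\dive w-\chi\curl\curl w-\tfrac\nu2\Delta\Omega-\dive(u\otimes w)+\tfrac12\curl\dive(u\otimes u).
\]
By \eqref{rem},
\[
\|\dive(u\otimes w)^\flat\|\le\|u^\flat\|_{L^3}\|\nabla w^\flat\|_{L^6}+\rap\le C\|\nabla^2w^\flat\|+\rap .
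\]
For the last term of the equation we use \eqref{prod} with $k=2$. Altogether,
\[
\|\partial_t\mathcal E^\flat+4\chi\mathcal E^\flat\|\le C\bigl(\|\nabla^2w^\flat\|+N_3\bigr)+\rap=O(t^{-(\Gamma+3)/2}).
\]
Integrating in time gives $\|\mathcal E^\flat\|^2=O(t^{-\Gamma-3})$, which completes the proof.
\end{proof}

\section{Further remarks}

The first consequence below applies in particular when $\gamma=0<\kappa$. It shows that any failure of the energy equality is negligible at every algebraic order.

\begin{corollary}\label{cor:balance}
Every admissible solution satisfies, for all $k\ge0$ and all $0\le s\le t$,
\[
\Bigl|\,\|z(t)\|^2+2\int_s^t\D(z)-\|z(s)\|^2\Bigr|\le C_k(1+s)^{-k}.
\]
\end{corollary}

\begin{proof}
As in Step 1 of the proof of Proposition~\ref{prop:high},
\[
\frac{\rm d}{{\rm d}t}\|z^\flat\|^2+2\D(z^\flat)=2\langle z^\sharp,u\cdot\nabla z^\flat\rangle .
\]
The right-hand side is bounded in absolute value by $C\|z^\sharp\|=\rap$. The terms involving $z^\sharp$ in the energy balance are bounded by that proposition.
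\end{proof}

The next statement is the micropolar version of the Miyakawa--Schonbek criterion \cite{MS}. It follows from Theorem~\ref{th:sharp}~i), \eqref{Uscale} and Lemma~\ref{lem:lin}.

\begin{corollary}
Let $z$ be an admissible solution with $\|u_L(t)\|^2=o(t^{-5/2})$. If $M$ is a scalar matrix, then $\|u(t)\|^2+t\|w(t)\|^2=o(t^{-5/2})$. Otherwise, $t^{5/2}\|u(t)\|^2$ and $t^{7/2}\|w(t)\|^2$ have finite positive limits.
\end{corollary}

For the data of Theorem~\ref{th:sharp}~ii) with $\Gamma\ne5/2$, the triangle inequality gives
\[
\|u(t)\|^2\approx t\|w(t)\|^2\approx t^{-\min\{\Gamma,5/2\}}.
\]
So the range $\Gamma\le5/2$ in Theorem~\ref{th:main} cannot be extended.

As an example, let $z_0\in L^2_\sigma\times L^2$ satisfy $(1+|x|)u_0\in L^1$ and $w_0\in L^1$. Then $\widehat u_0(0)=0$, so the Fourier transform of $u_0+\frac12\curl w_0$ is $O(|\xi|)$. Condition (b) holds with $\Gamma=5/2$, and for all $\gamma,\kappa\ge0$
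\[
\|u(t)\|^2=O(t^{-5/2}),\qquad\|w(t)\|^2=O(t^{-7/2}).
\]
For $\gamma=0$, the rate for $\|w(t)\|^2$ provided by \cite{B5} is $t^{-5/2}$.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

For completeness we prove the energy equality for transport equations used above. It is a standard consequence of the DiPerna--Lions theory \cite{DL}, and a similar statement is used for planar flows in \cite{B4}.

\begin{propA}
Let $u\in L^2(0,T;H^1)$ be divergence free, and let $f\in L^2(0,T;L^2)$. Let $w:[0,T]\to L^2$ be a weakly continuous solution of $\partial_tw+\dive(u\otimes w)=f$. Then
\[
\|w(t)\|^2=\|w(s)\|^2+2\int_s^t\langle f,w\rangle\qquad\text{for all }0\le s\le t\le T .
\]
\end{propA}

\begin{proof}
The function $w_\alpha=J_\alpha w$ belongs to $H^1(0,T;L^2)$ and solves
\[
\partial_tw_\alpha+u\cdot\nabla w_\alpha=J_\alpha f+r_\alpha,\qquad r_\alpha=\dive(u\otimes J_\alpha w)-J_\alpha\dive(u\otimes w).
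\]
The commutator lemma \cite[Lemma 2.3]{Lions1} states that $\|r_\alpha\|_{L^1}\le C\|u\|_{H^1}\|w\|$, and that $r_\alpha\to0$ in $L^1(\R^3)$ as $\alpha\to0$, at each time when $u\in H^1$. By dominated convergence, $r_\alpha\to0$ in $L^1((0,T)\times\R^3)$.

Let $\Theta_K(y)=|y|^2$ for $|y|\le K$, and $\Theta_K(y)=2K|y|-K^2$ for $|y|>K$. The gradient of $\Theta_K$ is Lipschitz and bounded by $2\min\{|y|,K\}$. Since $\Theta_K(w_\alpha)\in H^1$ and $\dive u=0$, the transport term integrates to zero, and
\[
\int\Theta_K(w_\alpha(t))-\int\Theta_K(w_\alpha(s))=\int_s^t\!\!\int(\nabla\Theta_K)(w_\alpha)\cdot(J_\alpha f+r_\alpha).
\]
We let $\alpha\to0$ and then $K\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{B5} L. Brandolese, P. Braz e Silva, A. V. Busuioc, D. Iftimie and C. F. Perusato, \emph{Asymptotic profiles and large-time behavior for 3D micropolar fluid equations with possibly vanishing spin viscosity}, arXiv preprint, May 2026.

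\bibitem{B4} L. Brandolese, A. V. Busuioc, D. Iftimie and C. F. Perusato, \emph{On the role of the viscosity parameters in the large time asymptotics of 2D micropolar flows}, preprint, 2024.

\bibitem{BPP} L. Brandolese, M. Pageard and C. F. Perusato, \emph{Non-algebraic decay for solutions to the Navier--Stokes equations}, arXiv:2512.21312.

\bibitem{BPZ} L. Brandolese, C. F. Perusato and P. R. Zingano, \emph{On the topological size of the class of Leray solutions with algebraic decay}, arXiv:2307.10630.

\bibitem{BCFZ} P. Braz e Silva, F. W. Cruz, L. B. S. Freitas and P. R. Zingano, \emph{On the $L^2$ decay of weak solutions for the 3D asymmetric fluids equations}, J. Differential Equations 267 (2019).

\bibitem{Car} A. Carpio, \emph{Large-time behavior in incompressible Navier--Stokes equations}, SIAM J. Math. Anal. 27 (1996).

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).

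\bibitem{DZ} B.-Q. Dong and Z. Zhang, \emph{Global regularity of the 2D micropolar fluid flows with zero angular viscosity}, J. Differential Equations 249 (2010).

\bibitem{Eringen} A. C. Eringen, \emph{Theory of micropolar fluids}, J. Math. Mech. 16 (1966).

\bibitem{FM} Y. Fujigaki and T. Miyakawa, \emph{Asymptotic profiles of nonstationary incompressible Navier--Stokes flows in the whole space}, SIAM J. Math. Anal. 33 (2001).

\bibitem{GMNPZ} R. H. Guterres, W. G. Melo, C. J. Niche, C. F. Perusato and P. R. Zingano, \emph{Strong alignment of micro-rotation and vorticity in 3D micropolar flows}, arXiv:2209.13747.

\bibitem{GNP} R. H. Guterres, J. Nunes and C. F. Perusato, \emph{Asymptotic behavior of global weak solutions for the micropolar dynamics in $L^2(\R^3)$}, arXiv:1710.00469.

\bibitem{Hoff} D. Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations 120 (1995).

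\bibitem{KHLZ} H.-O. Kreiss, T. Hagstrom, J. Lorenz and P. R. Zingano, \emph{Decay in time of incompressible flows}, J. Math. Fluid Mech. 5 (2003).

\bibitem{Lions1} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{Lions2} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{Luk} G. {\L}ukaszewicz, \emph{Micropolar Fluids: Theory and Applications}, Birkh\"auser, 1999.

\bibitem{MS} T. Miyakawa and M. E. Schonbek, \emph{On optimal decay rates for weak solutions to the Navier--Stokes equations in $\R^n$}, Math. Bohem. 126 (2001).

\bibitem{NP} C. J. Niche and C. F. Perusato, \emph{Sharp decay estimates and asymptotic behaviour for 3D magneto-micropolar fluids}, arXiv:2006.14427.

\bibitem{Sch} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Rational Mech. Anal. 88 (1985).

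\bibitem{Ska} Z. Skal\'ak, \emph{On the characterization of the Navier--Stokes flows with the power-like energy decay}, J. Math. Fluid Mech. 16 (2014).

\bibitem{Wie} M. Wiegner, \emph{Decay results for weak solutions of the Navier--Stokes equations on $\R^n$}, J. London Math. Soc. (2) 35 (1987).

\end{thebibliography}

\end{document}
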